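\documentclass[12pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{rem}[subsection]{Remark}
\newtheorem{example}[subsection]{Example}

\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cU}{\mathcal U}
\newcommand{\cL}{\mathcal L}
\newcommand{\cG}{\mathcal G}
\newcommand{\xx}{\mathbf x}
\newcommand{\vv}{\mathbf v}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\End}{\operatorname{End}}
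\newcommand{\ord}{\operatorname{ord}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}
\title{Gram Friezes and Classical Invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{\emph{2020 Mathematics Subject Classification} Primary 13F60, Secondary 13A50, 51K99, 52C25.}
\keywords{Cluster algebra, classical invariant theory, distance geometry, frieze, Laurent phenomenon, Kac--Moody group.}

\begin{abstract}
Prompted by the Heronian friezes of Fomin and Setiabrata, we look for cluster algebras in Euclidean distance geometry. We prove that in every dimension $d\ge3$, Weyl's ring of $\SO(d)$-invariants of $n\ge d$ vectors is a cluster algebra, and that all of Weyl's generators are cluster or frozen variables. Consequently all squared distances and signed volumes in a point configuration are positive Laurent polynomials in a set of independent measurements.

We then let an arbitrary product of special linear, special orthogonal and symplectic groups act on an arbitrary collection of tensors of order at most two. If the collection includes enough vectors, we prove that the ring of invariants is an upper cluster algebra.
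\end{abstract}

\maketitle

\section{Introduction}

The \emph{Heronian friezes} of S.~Fomin and L.~Setiabrata~\cite{FS} arrange the squared distances and signed areas of a planar point configuration into an array governed by rational recurrences. Like Coxeter's friezes, they exhibit the Laurent phenomenon. Coxeter's friezes owe this property to a cluster algebra, the ring of $\SL_2$-invariants of several vectors. The paper~\cite{FS} leaves open how its Euclidean construction is related to cluster algebras, why signed areas stay out of the denominators, and what happens in higher dimensions. Behind these questions lies a broader one: which rings of classical invariant theory are cluster algebras?

In this paper, we show that the ring of invariants of a Euclidean point configuration is a cluster algebra in every dimension. We also show that this is one case of a general fact. For the groups $\SL$, $\SO$, $\Sp$ and their products, acting on any collection of vectors, covectors, linear maps and bilinear forms, the ring of invariants is an upper cluster algebra as soon as enough vectors are present.

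\medskip

The paper is arranged as follows. A configuration of $n+1$ points in dimension~$d$ is described, up to translation, by $n$ edge vectors. Its polynomial invariants under orientation-preserving isometries form the ring $R_{d,n}=\CC[V^n]^{\SO(V)}$, where $V=\CC^d$. In Section~\ref{sec:gram}, we consider the \emph{Gram frieze} of a configuration, the array of solid minors of its Gram matrix. Its recurrence includes Heron's formula. From this array we select $dn-\binom d2$ algebraically independent measurements.

Section~\ref{sec:tools} contains four lemmas on upper cluster algebras, which let us identify cluster structures without keeping track of exchange matrices. In Section~\ref{sec:euclid}, we use them to prove that $R_{d,n}$ is a cluster algebra for all $n\ge d\ge3$, and that every inner product and every determinant of the vectors is a cluster or frozen variable; see Theorem~\ref{thm:euclid}. A \emph{positive} Laurent phenomenon for all squared distances and signed volumes follows. The signed volumes among the initial measurements are frozen, which is why they do not occur in denominators.

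The remaining sections treat arbitrary tensors of order at most two. In Section~\ref{sec:words}, we recall the seed associated with a word in the generators of a Kac--Moody group. In Section~\ref{sec:SL}, we attach a Dynkin diagram and a word to a collection of tensors, one new node for each tensor, and settle the case of special linear groups. The general result is Theorem~\ref{thm:main}. It requires $d+1$ vectors in each $d$-dimensional space involved, or $2d+2$ when a special linear group acts on endomorphisms of that space. It covers Weyl's symplectic invariants, Procesi's invariants of matrices~\cite{Procesi} with vectors adjoined, and semi-invariants of sufficiently framed quivers of any shape and any dimension vector.

Why should tensors of order two be the natural range? Apart from endomorphisms, which reduce to maps between two spaces, each of them is the abelian unipotent radical of a parabolic subgroup whose Levi factor is a product of groups of type~$A$. Any number of such radicals can be chained together inside one Kac--Moody group. A change of frame then amounts to deleting the first letter of the word, and this controls the divisor on which the frame degenerates.

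Two limitations should be stated. In the general theorem, we show that cluster variables generate the ring only after some frozen variables are inverted. Also, our cluster structures depend on a choice of edge vectors, and we do not claim that the flips of~\cite{FS} are mutations.

Several earlier results are close to ours. The invariants of $\SL(V)$ on vectors form a cluster algebra by J.~Scott's theorem~\cite{Scott}, and the ring $R_{2,n}$ is a cluster algebra of type~$C$ by \cite[Section~12]{FZ2}. S.~Fomin and P.~Pylyavskyy \cite{FP1,FP2} treated vectors, covectors and matrices for $\SL_3$; vectors and covectors in higher dimensions were studied by K.~Carde~\cite{Carde} and Z.~Fu~\cite{Fu}. Upper cluster structures on semi-invariants of certain flagged quivers appear in \cite{Fei,FW}, and on highest weight invariants related to plethysm in~\cite{FanFei}. The varieties of symmetric or skew-symmetric matrices of bounded rank are affine charts of Schubert varieties, so the theory of braid varieties \cite{CGGLSS,GLS} gives cluster structures on dense open subsets of them. To our knowledge, neither the case of $R_{d,n}$ with $d\ge3$ nor the general theorem was known. Our proofs draw on the seeds of Schubert and Bott--Samelson cells \cite{BFZ,GLSkm,GY,SW}, on the idea of lifting a cluster structure across a divisor \cite{GLSflag,FW,Francone}, and on the elementary moves between parabolic subgroups studied by B.~Brink and R.~Howlett~\cite{BH}.

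\section{Point configurations and Gram friezes}
\label{sec:gram}

Fix integers $n\ge d\ge2$. Let $V=\CC^d$ carry the standard inner product $\langle\cdot,\cdot\rangle$. We write $[a,b]=\{a,\dots,b\}$.

\begin{defn}
A \emph{configuration} is a tuple $(A_0,\dots,A_n)$ of points in~$V$. Its \emph{edge vectors} are $v_i=A_i-A_{i-1}$. The polynomial functions of a configuration that are invariant under translations and under $\SO(V)$ form the ring $R_{d,n}=\CC[V^n]^{\SO(V)}$. By the first fundamental theorem~\cite{Weyl}, this ring is generated by the inner products $g_{ij}=\langle v_i,v_j\rangle$ and the determinants
\[
P_I=\det(v_{i_1},\dots,v_{i_d}),\qquad I=\{i_1<\dots<i_d\}.
\]
We call these \emph{Weyl's generators}, and abbreviate $P_i=P_{[i,i+d-1]}$.
\end{defn}

\begin{defn}
The \emph{Gram frieze} of a configuration is the array
\[
D_k(i,j)=\det(g_{ab})_{a\in[i,i+k-1],\ b\in[j,j+k-1]}\qquad(0\le k\le d,\quad 1\le i,j\le n-k+1).
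\]
It satisfies $D_k(i,j)=D_k(j,i)$, the boundary conditions $D_0(i,j)=1$ and $D_d(i,j)=P_iP_j$, and the Desnanot--Jacobi recurrence
\begin{equation}
\label{eq:dodgson}
D_k(i,j)\,D_k(i+1,j+1)=D_k(i,j+1)\,D_k(i+1,j)+D_{k+1}(i,j)\,D_{k-1}(i+1,j+1).
\end{equation}
\end{defn}

\begin{example}
\label{ex:heron}
The entry $D_k(i,i)$ is $(k!)^2$ times the squared volume of the simplex $A_{i-1}\cdots A_{i+k-1}$. For $d=2$, $k=1$ and $i=j$, equation \eqref{eq:dodgson} reads
\[
g_{ii}\,g_{i+1,i+1}=g_{i,i+1}^2+P_i^2 .
\]
This is Heron's formula for the triangle $A_{i-1}A_iA_{i+1}$. It is an exchange relation in the cluster structure on $R_{2,n}$ given in \cite[Section~12]{FZ2}.
\end{example}

For the rest of this section, let $d\ge3$. The group $\SO(V)$ is then connected and has no nontrivial characters, so every factor of an invariant is an invariant. In particular, $R_{d,n}$ is factorial.

\begin{defn}
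\label{def:initial}
The \emph{initial measurements} are the $dn-\binom d2$ invariants
\[
x_{k,j}=\begin{cases}D_k(1,j)&\text{if }1\le k\le d-1,\\ P_j&\text{if }k=d,\end{cases}\qquad 1\le j\le n-k+1 .
\]
We also set $x_{0,j}=1$. An initial measurement $x_{k,j}$ is \emph{interior} if $k<d$ and $j\le n-k$. To each interior measurement we attach a binomial:
\begin{align}
\label{eq:F-bulk}
F_{k,j}&=x_{k,j-1}\,x_{k+1,j}\,x_{k-1,j+1}+x_{k,j+1}\,x_{k+1,j-1}\,x_{k-1,j}\qquad(j\ge2),\\
\label{eq:F-edge}
F_{k,1}&=x_{k+1,1}^{\varepsilon}\,x_{k-1,2}^2+x_{k,2}^2\,x_{k-1,1}.
\end{align}
Here $\varepsilon=2$ if $k=d-1$, and $\varepsilon=1$ otherwise.
\end{defn}

\begin{lem}
\label{lem:irred}
The initial measurements are irreducible, and no two are proportional.
\end{lem}

\begin{proof}
The determinants $P_j$ are irreducible. We show by induction on $k$ that $D_k(i,j)$ is irreducible for $1\le k\le d-1$ and $i\le j$.

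A factor of $D_k(i,i)$ is an invariant of $k<d$ vectors, hence a polynomial in their inner products. These are algebraically independent, and the generic symmetric determinant is irreducible.

If $i<j$, then $D_k(i,j)=\langle w,v_{j+k-1}\rangle$, where $w=\sum_{a=i}^{i+k-1}\pm m_av_a$ and the $m_a$ are the minors complementary to the last column. The vector $w$ does not involve $v_{j+k-1}$. So if $D_k(i,j)$ is reducible, then $w$ vanishes on a hypersurface. The vectors $v_i,\dots,v_{i+k-1}$ are dependent only in codimension at least~$2$, so all the $m_a$ vanish on that hypersurface. This is impossible for $k=1$, when $m_i=1$. For $k\ge2$, the polynomials $m_{i+k-1}=D_{k-1}(i,j)$ and $m_i=D_{k-1}(i+1,j)$ are irreducible, and only the first involves~$v_i$. So they have no common factor.

Finally, only the $P_j$ change sign under a reflection, and $x_{k,j}$ with $k<d$ is distinguished by its degree and by the last vector it involves.
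\end{proof}

\begin{lem}
\label{lem:chart}
The initial measurements are algebraically independent. Moreover:
\begin{itemize}
\item[(a)] every element of $R_{d,n}$ is a Laurent polynomial in them, with only interior measurements in the denominator;
\item[(b)] the form $\bigwedge dx_{k,j}$ on $\operatorname{Spec}R_{d,n}$ vanishes to order exactly one along the zero set of each interior measurement.
\end{itemize}
\end{lem}

\begin{proof}
Order the $g_{ar}$ with $a\le d$ and $a\le r\le n$ first by $r$ and then by~$a$. We have
\begin{equation}
\label{eq:triangular}
D_a(1,r-a+1)=x_{a-1,r-a+1}\,g_{ar}+(\text{a polynomial in the earlier $g$'s}).
\end{equation}
The coefficients in \eqref{eq:triangular} with $a\ge2$ are the interior measurements, each occurring once.

Where $P_1\ne0$, the vectors $v_1,\dots,v_d$ form a basis. Hence $R_{d,n}[P_1^{-1}]$ is generated by the above $g_{ar}$ and $P_1^{\pm1}$, subject only to $P_1^2=D_d(1,1)$. So the $g_{ar}$ are local coordinates on this open set. Since $D_d(1,j)=P_1P_j$, equation~\eqref{eq:triangular} gives
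\[
2P_1^{\,n-d+1}\bigwedge dx_{k,j}=\pm\prod_{\text{interior}}x_{k,j}\ \bigwedge dg_{ar}.
\]
With Lemma~\ref{lem:irred}, this proves (b) and the algebraic independence.

Let $\cL$ be the ring of Laurent polynomials described in (a). By \eqref{eq:triangular}, we have $g_{ar}\in\cL$ for all $a\le d-1$. Define $u\in V$ by $\langle u,w\rangle=\det(v_1,\dots,v_{d-1},w)$, and set $h_r=\langle u,v_r\rangle$. Thus $h_r=0$ for $r<d$, and $\det(v_1,\dots,v_{d-1},u)=x_{d-1,1}$. It follows that $x_{d-1,1}P_I$ is the determinant of the matrix with columns $(g_{1r},\dots,g_{d-1,r},h_r)$, $r\in I$. For $I=[j,j+d-1]$, the coefficient of $h_{j+d-1}$ in this determinant is the interior measurement $x_{d-1,j}$. By induction, all $h_r$ lie in~$\cL$. Expanding each $v_r$ in the basis $v_1,\dots,v_{d-1},u$, whose Gram determinant is $x_{d-1,1}^2$, we see that all of Weyl's generators lie in~$\cL$.
\end{proof}

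\begin{lem}
\label{lem:divides}
Each interior measurement $x_{k,j}$ divides $F_{k,j}$ in $R_{d,n}$.
\end{lem}

\begin{proof}
Set $\Xi=D_{k-1}(2,j)$. Modulo $x_{k,j}$, three instances of \eqref{eq:dodgson} become
\begin{align*}
x_{k,j+1}D_k(2,j)+D_{k+1}(1,j)D_{k-1}(2,j+1)&\equiv0,\\
x_{k-1,j}D_{k-1}(2,j+1)&\equiv x_{k-1,j+1}\,\Xi,\\
x_{k,j-1}D_k(2,j)&\equiv D_{k+1}(1,j-1)\,\Xi\qquad(j\ge2).
\end{align*}
(The second congruence is trivial when $k=1$.) If $j\ge2$, multiply the first congruence by $x_{k,j-1}x_{k-1,j}$ and apply the other two. The result is $\Xi F_{k,j}\equiv0$, or $P_1\Xi F_{k,j}\equiv0$ when $k=d-1$. The prime $x_{k,j}$ divides neither $P_1$ nor $\Xi$, the latter having smaller degree. If $j=1$, then $D_k(2,1)=x_{k,2}$ and $\Xi=x_{k-1,2}$. Multiplying the first congruence by $x_{k-1,1}$ gives $F_{k,1}\equiv0$.
\end{proof}

\section{Recognizing upper cluster algebras}
\label{sec:tools}

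We use cluster algebras of geometric type over~$\CC$. Frozen variables are \emph{not} inverted.

\begin{defn}
A \emph{seed} $\Sigma=(\xx,\tilde B)$ consists of a free generating set $\xx=(x_1,\dots,x_N)$ of a field, divided into \emph{mutable} and \emph{frozen} variables, and an integer matrix $\tilde B=(b_{ik})$. The rows of $\tilde B$ are labeled by all the variables and its columns by the mutable ones, and its mutable square part is skew-symmetrizable. Set $\hat y_k=\prod_ix_i^{b_{ik}}$, and let $F_k$ be the sum of the numerator and the denominator of~$\hat y_k$. The mutation $\mu_k$ replaces $x_k$ by $x_k'=F_k/x_k$, and changes $\tilde B$ by the usual rule.

Let $\cL(\Sigma)$ be the ring of Laurent polynomials in $\xx$ with only mutable variables in the denominator. The \emph{upper cluster algebra} $\cU(\Sigma)$ is the intersection of the rings $\cL(\Sigma')$ over all seeds $\Sigma'$ mutation equivalent to~$\Sigma$. The \emph{cluster variables} are the mutable variables of these seeds. Together with the frozen variables, they generate the \emph{cluster algebra}~$\cA(\Sigma)$.
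\end{defn}

We rely on three known facts.
\begin{itemize}
\item[(F1)] We have $\cA(\Sigma)\subset\cU(\Sigma)$ \cite[Proposition~11.2]{FZ2}. The Laurent expansions of cluster variables have nonnegative integer coefficients \cite[Theorem~4.10]{GHKK}.
\item[(F2)] If $\tilde B$ has full rank, then so do all its mutations, and an element that is a Laurent polynomial in $\Sigma$ and in each $\mu_k\Sigma$ is a Laurent polynomial in every seed \cite[Lemma~3.2, Corollary~1.9]{BFZ}. Here frozen variables may occur in denominators.
\item[(F3)] The $\hat y$'s of $\mu_k\Sigma$ are subtraction-free expressions in the $\hat y$'s of $\Sigma$, which depend only on the mutable part of $\tilde B$ \cite[Proposition~3.9]{FZ4}.
\end{itemize}

\begin{rem}
\label{rem:ord}
For a frozen variable $p$, let $\ord_p$ be the order of vanishing at $p=0$ of a rational function of~$\xx$. This valuation is the same in every seed: $F_k$ is not divisible by $p$, so each mutation remains birational after setting $p=0$. Hence for any set $\mathbf p$ of frozen variables,
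\[
\bigcap_{\Sigma'}\cL(\Sigma')[\mathbf p^{-1}]=\cU(\Sigma)[\mathbf p^{-1}],
\]
and $\cU(\Sigma)$ is the subring of this ring on which $\ord_p\ge0$ for all $p\in\mathbf p$.
\end{rem}

The first lemma is a variant of the starfish lemma of \cite{FP1} that yields both inclusions.

\begin{lem}
\label{lem:criterion}
Let $R$ be a finitely generated factorial $\CC$-algebra. Let $\Sigma$ be a seed of full rank whose variables are pairwise non-associate primes of~$R$, with $R\subset\cL(\Sigma)$. Suppose that for each mutable $x_k$:
\begin{itemize}
\item[(a)] $x_k$ divides $F_k$ in $R$;
\item[(b)] some variable occurs in $F_k$ with exponent one;
\item[(c)] $dx_1\wedge\dots\wedge dx_N$ vanishes to order exactly one along the divisor $\{x_k=0\}$.
\end{itemize}
Then $R=\cU(\Sigma)$.
\end{lem}

\begin{proof}
Fix a mutable $x_k$, and write $F_k=x_lM+M'$ with monomials $M,M'$ not involving~$x_l$. Substituting $x_l=(x_kx_k'-M')/M$, we get
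\[
dx_1\wedge\dots\wedge dx_N=\pm\frac{x_k}{M}\,dx_k'\wedge\bigwedge_{j\ne l}dx_j .
\]
By (a) and (c), the functions $x_k'$ and $x_j$ ($j\neq l$) are local coordinates at a general point of $\{x_k=0\}$. So $x_k'$ and the $x_j$ with $j\ne k,l$ restrict to algebraically independent functions on this divisor.

Let $S=R[x_j^{-1}:j\ne k]$, and let $S'\subset S$ be generated by $x_k$, $x_k'$ and the $x_j^{\pm1}$ with $j\ne k$. The ring $S'/(x_k)$ is generated by $x_k'$ and the $x_j^{\pm1}$ with $j\ne k,l$, so it injects into $S/(x_k)$. Since $S\subset S'[x_k^{-1}]$, it follows that $S=S'$. Thus all elements of $R$ are Laurent polynomials in~$\mu_k\Sigma$. By (F2), Remark~\ref{rem:ord} and the inclusion $R\subset\cL(\Sigma)$, we obtain $R\subset\cU(\Sigma)$.

Conversely, an element of $\cU(\Sigma)$ can have poles only along the divisors $\{x_k=0\}$ with $x_k$ mutable. It has none there, because no variable of $\mu_k\Sigma$ vanishes identically on $\{x_k=0\}$. Hence it lies in~$R$.
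\end{proof}

\begin{lem}
\label{lem:recognize}
Let $\Sigma$ be a seed of full rank, and let $f\in\cU(\Sigma)$. Suppose that $x_kf=M_1+M_2$, where $M_1,M_2$ are coprime monomials in the variables of $\Sigma$ other than $x_k$, and some variable occurs with exponent one. Then $x_k$ is mutable and $f=x_k'$.
\end{lem}

\begin{proof}
The variable $x_k$ is mutable because $f\in\cL(\Sigma)$. Since $f=x_k'(M_1+M_2)/F_k$ lies in $\cL(\mu_k\Sigma)$, the binomial $F_k$ divides $M_1+M_2$ as a Laurent polynomial. The latter is irreducible, and $F_k$ is not a unit because $\tilde B$ has no zero column. Both are sums of two coprime monomials, so they are equal.
\end{proof}

A valuation is \emph{monomial} in a free generating set if its value on a polynomial is the least of its values on the terms. This property survives invertible monomial changes of variables. For results similar to the next lemma, see \cite{GLSflag,FW,Francone}.

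\begin{lem}
\label{lem:lift}
Let $\mathbf p=(p_1,\dots,p_r)$ be pairwise non-associate primes of a factorial ring~$R$, with valuations $\nu_1,\dots,\nu_r$. Suppose that $R[\mathbf p^{-1}]$ is the ring of Laurent polynomials in $\mathbf p$ over $\cU(\Sigma)$, and that each $\nu_a$ is monomial in $(\xx,\mathbf p)$. Let $\tilde\Sigma$ be the seed with variables
$\tilde x_i=x_i\prod_ap_a^{-\nu_a(x_i)}$,
additional frozen variables $\mathbf p$, and the same $\hat y_k$ as~$\Sigma$. Then $R=\cU(\tilde\Sigma)$. The cluster variables of $\tilde\Sigma$ and $\Sigma$ agree up to Laurent monomials in~$\mathbf p$.
\end{lem}

\begin{proof}
The matrix of $\tilde\Sigma$ is $\tilde B$ with $r$ rows added. By (F3), corresponding seeds in the two mutation classes have the same $\hat y$'s. Since $F_k$ is $1+\hat y_k$ times the denominator of $\hat y_k$, the last assertion follows by induction. Remark~\ref{rem:ord} then gives $\cU(\tilde\Sigma)[\mathbf p^{-1}]=R[\mathbf p^{-1}]$. The valuation $\nu_a$ is monomial in the variables of $\tilde\Sigma$, and vanishes on all of them except~$p_a$. So $\nu_a=\ord_{p_a}$, and the two rings are cut out by the same inequalities.
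\end{proof}

\begin{lem}
\label{lem:specialize}
Suppose that $\cU(\Sigma)$ is $\ZZ$-graded, that the variables of $\Sigma$ are homogeneous, and that all $\hat y_k$ have degree zero. Let $\delta$ be a frozen variable of degree $e>0$. Then $\cU(\Sigma)/(\delta-1)$ is the upper cluster algebra of the seed obtained by setting $\delta=1$. The quotient map takes cluster variables to cluster variables.
\end{lem}

\begin{proof}
By (F3), all cluster variables and exchange relations are homogeneous. Adjoin to the ambient field an element $\theta$ of degree $1$ with $\theta^e=\delta$. Comparing coefficients of $1,\theta,\dots,\theta^{e-1}$ and using Remark~\ref{rem:ord}, we get
\[
\cU(\Sigma)[\theta^{\pm1}]=\bigcap_{\Sigma'}\cL(\Sigma')[\theta^{\pm1}].
\]
Take the parts of degree zero. On the left, setting $\theta=1$ identifies this part with $\cU(\Sigma)/(\delta-1)$. On the right, the elements $x\theta^{-\deg x}$ obey the exchange relations with $\delta$ replaced by~$1$, so we obtain the required upper cluster algebra.
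\end{proof}

\section{Cluster structure for Euclidean configurations}
\label{sec:euclid}

Let $n\ge d\ge3$. Let $\Sigma_{d,n}$ consist of the initial measurements of Definition~\ref{def:initial}, the interior ones being mutable. We take $\hat y_{k,j}$ to be the first term of \eqref{eq:F-bulk} or \eqref{eq:F-edge} divided by the second. The mutable part of the resulting matrix becomes skew-symmetric when the rows with $j=1$ are doubled, so $\Sigma_{d,n}$ is a seed.

\begin{thm}
\label{thm:euclid}
We have $R_{d,n}=\cA(\Sigma_{d,n})=\cU(\Sigma_{d,n})$. Each of Weyl's generators, and each entry $D_k(i,j)$ of the Gram frieze with $1\le k\le d-1$, is a cluster or frozen variable.
\end{thm}

\begin{proof}
Order the variables $x_{k,j}$ by $k+j$, breaking ties by~$k$. The last variable occurring in $F_{k,j}$ is $x_{k+1,j}$, so the exchange matrix has full rank. Since $d\ge3$, every $F_{k,j}$ contains a variable with exponent one. Lemmas~\ref{lem:irred}--\ref{lem:divides} supply the other hypotheses of Lemma~\ref{lem:criterion}. Hence $R_{d,n}=\cU(\Sigma_{d,n})$. By (F1), it remains to prove the second assertion.

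Let $\mathcal X_i$ be the set of all $D_k(i,j)$ with $1\le k\le d-1$ and $j\ge i$. The initial seed contains~$\mathcal X_1$. Suppose that some seed contains $\mathcal X_i$. For $i\le j\le n-k$, in the order of increasing $k+j$, replace $D_k(i,j)$ by $D_k(i+1,j+1)$. Consider the right-hand side of \eqref{eq:dodgson} when the turn of $(k,j)$ comes:
\begin{itemize}
\item $D_k(i,j+1)$ has not been replaced yet;
\item $D_k(i+1,j)$ has been produced already, or equals $D_k(i,i+1)$ if $j=i$;
\item $D_{k+1}(i,j)$ has not been replaced yet, or equals $P_iP_j$ if $k=d-1$;
\item $D_{k-1}(i+1,j+1)$ has been produced already, or equals $1$ if $k=1$.
\end{itemize}
So it is a sum of two coprime monomials in the current variables. Since $d\ge3$, one of the variables has exponent one. By Lemma~\ref{lem:recognize}, each replacement is a mutation. We reach a seed containing $\mathcal X_{i+1}$. This accounts for all the $D_k(i,j)$, including $g_{ij}=D_1(i,j)$.

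We turn to the determinants. For $J\subset[1,n]$, set $Q_J=\det(g_{ab})_{a\in[1,|J|],\,b\in J}$ if $|J|<d$, and $Q_J=P_J$ if $|J|=d$. For $a<m<b$ outside a set $S$ with $|S|\le d-2$, the three-term Pl\"ucker relation for flag minors gives
\begin{equation}
\label{eq:plucker}
Q_{Sm}\,Q_{Sab}=Q_{Sa}\,Q_{Smb}+Q_{Sb}\,Q_{Sam}.
\end{equation}
(Juxtaposition denotes union. When $|S|=d-2$, a common factor $P_1$ has been canceled.) For $C\subset[1,n]$, let $\mathcal Y(C)$ be the set of all $Q_J$ such that $J$ is an interval of the ordered set $C$ and $1\le|J|\le d$. The initial seed is $\mathcal Y([1,n])$.

We claim that if a seed contains $\mathcal Y(C)$ and $m\in C$, then some seed contains $\mathcal Y(C\setminus m)$. Run through the intervals $J$ of $C$ with $|J|\le d+1$ whose endpoints satisfy $a<m<b$, in the order of increasing size. For each, replace $Q_{J\setminus\{a,b\}}$ by $Q_{J\setminus m}$, using \eqref{eq:plucker} with $S=J\setminus\{a,m,b\}$. The variables $Q_{J\setminus a}$ and $Q_{J\setminus b}$ have not been replaced yet. Each of $Q_{J\setminus\{a,m\}}$ and $Q_{J\setminus\{m,b\}}$ has been produced already, or corresponds to an interval of $C$ not containing~$m$. By Lemma~\ref{lem:recognize}, these replacements are mutations, and the claim follows. Deleting the elements outside $I$ one at a time, we reach a seed containing~$P_I$.
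\end{proof}

\begin{cor}
\label{cor:laurent}
Every squared distance between points of a configuration, and the signed volume of every simplex $A_{a_0}\cdots A_{a_d}$ with $a_0<\dots<a_d$ multiplied by $d!$, is a Laurent polynomial with nonnegative integer coefficients in the variables of any seed. For the initial seed, the denominators are monomials in the interior measurements; in particular, they involve none of the signed volumes~$P_j$.
\end{cor}

\begin{proof}
The squared distance between $A_a$ and $A_b$ is the sum of the $g_{ij}$ over $i,j\in[a+1,b]$. The normalized volume is the sum of the $P_{\{i_1,\dots,i_d\}}$ over $i_s\in[a_{s-1}+1,a_s]$. Apply Theorem~\ref{thm:euclid} and~(F1).
\end{proof}

In the plane there are finitely many cluster variables. In higher dimensions this almost never happens.

\begin{prop}
For $n\ge d\ge3$, the cluster algebra $R_{d,n}$ is of finite type if and only if $n=d=3$.
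\end{prop}

\begin{proof}
Join two mutable variables by an edge of weight $|b_{ik}b_{ki}|$ whenever this number is nonzero. If $n=3$, mutation at $x_{1,1}$ produces a path on three vertices with weights $2$ and $1$, which is of finite type. If $n\ge4$, mutate at $x_{1,1}$ and at $x_{1,3}$. The vertices $(1,2)$, $(1,1)$, $(2,1)$, $(2,2)$, $(1,3)$ then form a chordless cycle with weights $2,1,2,1,1$. In finite type, a chordless cycle of length five has all weights equal to~$1$ \cite[Proposition~9.7]{FZ2}.
\end{proof}

\section{Seeds associated with words}
\label{sec:words}

The results of this section are known in various forms \cite{BFZ,GLSkm,GY,SW}. We prove the version that we need, with explicit coordinates and without inverting frozen variables.

Let $(a_{ij})_{i,j\in I}$ be a symmetrizable generalized Cartan matrix, with $a_{ij}=\langle\alpha_i^\vee,\alpha_j\rangle$. Let $\cG$ be the simply connected Kac--Moody group, generated by the images of the homomorphisms $\varphi_i:\SL_2\to\cG$; see~\cite{Kumar}. It acts on the integrable module of highest weight $\omega_i$, with highest vector~$\xi_i$. For $j\ne i$, the group $\varphi_j(\SL_2)$ fixes $\xi_i$ and the dual covector. Set
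\[
E_i(z)=\varphi_i\begin{pmatrix}z&-1\\1&0\end{pmatrix},\qquad \bar s_i=E_i(0).
\]
Let $\Delta_i(g)$ be the coefficient of $\xi_i$ in $g\xi_i$. Let $M_i(g)$ be the $2\times2$ block of the matrix of $g$ that corresponds to the weight vectors $\xi_i$ and $\bar s_i\xi_i$. Its upper left entry is $\Delta_i(g)$, and $M_i(\varphi_i(h)g\varphi_i(h'))=hM_i(g)h'$. The basic identity for generalized minors is
\begin{equation}
\label{eq:minor}
\det M_i(g)=\prod_{j\ne i}\Delta_j(g)^{-a_{ji}};
\end{equation}
see \cite[Theorem~1.17]{FZ1}, and \cite{Williams} for Kac--Moody groups. (The two sides are the highest matrix coefficients of two copies of the same irreducible module.)

\begin{defn}
\label{def:word}
Let $\mathbf i=(i_1,\dots,i_\ell)$ be a word in~$I$. Write $k^-$ and $k^+$ for the previous and the next position of the letter~$i_k$. Define
\[
E_{[a,k]}=E_{i_a}(z_a)\cdots E_{i_k}(z_k),\qquad X_k=\Delta_{i_k}(E_{[1,k]}),\qquad N_k=\prod_{j\ne i_k}\Delta_j(E_{[1,k]})^{-a_{ji_k}}.
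\]
We put $X_{k^-}=1$ if $k^-$ does not exist. Note that $\Delta_j(E_{[1,k]})=X_l$, where $l$ is the last position of $j$ in $[1,k]$, and that it equals $1$ if there is no such position. So $N_k$ is a monomial in $X_1,\dots,X_{k-1}$. The seed $\Sigma_{\mathbf i}$ has variables $X_1,\dots,X_\ell$. The variable $X_k$ is mutable if $k^+$ exists, and then
\[
\hat y_k=\frac{N_{k^+}X_{k^-}}{N_kX_{k^+}} .
\]
For mutable $k,l$ with different letters, $b_{lk}$ vanishes unless the intervals $[k,k^+]$ and $[l,l^+]$ interlace. If $k<l<k^+<l^+$, then $b_{lk}=-a_{i_li_k}$ and $b_{kl}=a_{i_ki_l}$. So the mutable part is skew-symmetrizable.
\end{defn}

\begin{prop}
\label{prop:word}
The polynomials $X_k$ are algebraically independent and irreducible, and
\[
\CC[z_1,\dots,z_\ell]=\cA(\Sigma_{\mathbf i})=\cU(\Sigma_{\mathbf i}).
\]
If $z_k$ is given the degree $\beta_k=s_{i_1}\cdots s_{i_{k-1}}(\alpha_{i_k})$ in the root lattice, then each $X_k$ is homogeneous and each $\hat y_k$ has degree zero.
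\end{prop}

\begin{proof}
Let $(X_k,Y_k)^T$ be the first column of $M_{i_k}(E_{[1,k]})$, with $Y_{k^-}=0$ if $k^-$ does not exist. The first column of $M_{i_k}(E_{[1,k-1]})$ is $(X_{k^-},Y_{k^-})^T$. Multiplying by $E_{i_k}(z_k)$ and using \eqref{eq:minor}, we find that
\begin{gather}
\label{eq:X-linear}
X_k=z_kX_{k^-}+(\text{a polynomial in }z_1,\dots,z_{k-1}),\\
\label{eq:X-det}
X_{k^-}Y_k-X_kY_{k^-}=N_k .
\end{gather}
By \eqref{eq:X-linear}, the $X_k$ are algebraically independent, the $z_k$ lie in $\cL(\Sigma_{\mathbf i})$, and the Jacobian $\det(\partial X_k/\partial z_l)$ is the product of the mutable variables. If $X_k$ is the first reducible one, then \eqref{eq:X-linear} shows that the prime $X_{k^-}$ divides it. By \eqref{eq:X-det}, this prime divides $N_k$, which is a product of other primes. This contradiction proves irreducibility. Next, \eqref{eq:X-det} gives
\[
N_kX_{k^+}+N_{k^+}X_{k^-}=X_k\,(X_{k^-}Y_{k^+}-X_{k^+}Y_{k^-}).
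\]
The left-hand side is $F_k$ times a monomial not involving $X_k$, so $X_k$ divides~$F_k$. The last variable in $F_k$ is $X_{k^+}$, and it has exponent one. So the seed has full rank, and Lemma~\ref{lem:criterion} gives $\CC[z_1,\dots,z_\ell]=\cU(\Sigma_{\mathbf i})$.

For $k\ge a$, set $X^a_k=\Delta_{i_k}(E_{[a,k]})$, and put $X_a^{a+1}=1$. If $i_k\ne i_a$, then $X_k^{a+1}=X_k^a$. If $i_k=i_a=i$ and $k>a$, then \eqref{eq:minor} for $g=E_{[a+1,k-1]}$ gives
\[
X^a_{k^-}\,X^{a+1}_k=X^a_k\,X^{a+1}_{k^-}+\prod_{j\ne i}\Delta_j(g)^{-a_{ji}} .
\]
Each factor $\Delta_j(g)$ is $1$ or some $X_l^a$ with $i_l=j$. Suppose that a seed contains all $X_k^a$, $k\ge a$. By Lemma~\ref{lem:recognize}, replacing $X^a_{k^-}$ by $X^{a+1}_k$ for the successive positions $k>a$ of the letter $i_a$ is a sequence of mutations. It leads to a seed containing all $X_k^{a+1}$, $k\ge a+1$. Hence every $z_a=X_a^a$ is a cluster or frozen variable.

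Finally, $E_{[1,k]}$ is a product of elements of the root subgroups for $\beta_1,\dots,\beta_k$, with parameters $\pm z_1,\dots,\pm z_k$, followed by $\bar s_{i_1}\cdots\bar s_{i_k}$. So $X_k$ is homogeneous of degree $\omega_{i_k}-s_{i_1}\cdots s_{i_k}(\omega_{i_k})$. If the two terms of $F_k$ had different degrees, then $X_k$ would divide each of them, which is impossible.
\end{proof}

\section{Invariants of special linear groups}
\label{sec:SL}

In this section, $G=\SL(V_1)\times\dots\times\SL(V_r)$, where $V_a=\CC^{d_a}$ and $d_a\ge2$. Call a $G$-module \emph{elementary} if it has one of the forms
\[
V',\qquad V'\otimes V'',\qquad S^2V',\qquad\Lambda^2V',
\]
where $V'\in\{V_a,V_a^*\}$, $V''\in\{V_b,V_b^*\}$ and $a\ne b$. Call it \emph{square} if it is $V'\otimes V''$ with $d_a=d_b$, or $S^2V'$, or $\Lambda^2V'$ with $d_a$ even. The ring of invariants of a square module is generated by the determinant or the Pfaffian. We consider a module
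\[
W=V_1^{d_1}\oplus\dots\oplus V_r^{d_r}\oplus W',\qquad W'=W_1\oplus\dots\oplus W_m,
\]
where each $W_t$ is elementary and $W_a=V_a$ for $a\le r$. An element of $V_a^{d_a}$ is a square matrix $\vv_a$, the \emph{frame} in~$V_a$. We set $p_a=\det\vv_a$ and $\mathbf p=(p_1,\dots,p_r)$.

\begin{thm}
\label{thm:SL}
The ring $R=\CC[W]^G$ is the upper cluster algebra of a seed $\tilde\Sigma$ with the following properties:
\begin{itemize}
\item[(a)] the $p_a$ are frozen, and $R[\mathbf p^{-1}]=\cA(\tilde\Sigma)[\mathbf p^{-1}]$;
\item[(b)] with respect to the degree in each summand $W_t$, the variables of $\tilde\Sigma$ are homogeneous and the $\hat y_k$ have degree zero;
\item[(c)] for each square summand $W_t$, a nonzero multiple of its determinant or Pfaffian is a frozen variable.
\end{itemize}
\end{thm}

We first build a Kac--Moody group out of~$W'$. For a subdiagram $K$ of finite type, $\cG_K\subset\cG$ will denote the simply connected semisimple group generated by the $\varphi_i(\SL_2)$ with $i\in K$. It depends only on~$K$.

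\begin{defn}
\label{def:diagram}
We construct a Dynkin diagram in $m$ steps. After step $t$, we have a subdiagram $J_t$ and an isomorphism $\iota_t:G\to\cG_{J_t}$ that respects the standard tori and Borel subgroups. At the start, $J_0$ is the Dynkin diagram of $G$, a union of $r$ chains, and $\iota_0$ is the identity.

At step $t$, add a node $\kappa_t$ joined only to nodes of $J_{t-1}$, according to the following table. The last column gives the type of the resulting component of $K_t=J_{t-1}\cup\{\kappa_t\}$.
\[
\begin{array}{c|l|c}
W_t&\kappa_t\text{ is joined to}&\text{type}\\ \hline
V'&\text{an end of chain $a$}&A_{d_a}\\
V'\otimes V''&\text{an end of chain $a$ and an end of chain $b$}&A_{d_a+d_b-1}\\
S^2V'&\text{an end of chain $a$, by a double bond, with $\kappa_t$ long}&C_{d_a}\\
\Lambda^2V'&\text{the second node from an end of chain $a$ (none if $d_a=2$)}&D_{d_a}
\end{array}
\]
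Let $U_t\subset\cG_{K_t}$ be the subgroup spanned by the positive roots involving~$\alpha_{\kappa_t}$. It is abelian. The two ends of a chain give dual modules, and we choose the ends so that there is an isomorphism $u_t:W_t\to U_t$ intertwining the action of $G$ with conjugation by $\iota_{t-1}(G)$.

Let $\sigma_t$ be the longest element of the Weyl group of $J_{t-1}$ times that of $K_t$. The positive roots that $\sigma_t^{-1}$ makes negative are the roots of $U_t$, and $\sigma_t^{-1}$ takes the simple roots of $J_{t-1}$ to simple roots of $K_t$. Let $J_t$ be the set of these. Let $\bar\sigma_t$ be the product of the $\bar s_i$ along a reduced word $\mathbf i_t$ for $\sigma_t$, and set $\iota_t(g)=\bar\sigma_t^{-1}\iota_{t-1}(g)\bar\sigma_t$.

The one node of $K_t\setminus J_t$ is said to be \emph{dropped}; it lies in no later $K_s$. If $W_t$ is square, then the dropped node is $\kappa_t$ itself. In particular, long nodes are dropped at once, so the final Cartan matrix is symmetrizable. Let $\mathbf i$ be the concatenation of the \emph{blocks} $\mathbf i_1,\dots,\mathbf i_m$.
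\end{defn}

Since $U_t$ is abelian, the product of the $E_{i_k}(z_k)$ over block $t$ equals
\[
\Phi_t(y_t)=u_t(y_t)\,\bar\sigma_t,
\]
where the $z_k$ in this block are the coordinates of $y_t\in W_t$ in a weight basis. We thus identify $\CC[z_1,\dots,z_\ell]$ with $\CC[W']$, and regard the $X_k$ as polynomials in $(y_1,\dots,y_m)$. By construction,
\begin{equation}
\label{eq:equivariant}
\iota_{t-1}(g)\,\Phi_t(y_t)=\Phi_t(gy_t)\,\iota_t(g)\qquad(g\in G).
\end{equation}

\begin{example}
Let $G=\SL_2$ and $W=V^3\oplus S^2V$. The diagram has type $C_3$, and $\mathbf i=(2,1,3,2,3)$. Write $y_1=(\zeta_1,\zeta_2)^T$ and $y_2=(q_{ij})$. Up to constant factors, $X_1,\dots,X_5$ are
\[
\zeta_2,\qquad\zeta_1,\qquad q_{22},\qquad\zeta_2q_{12}-\zeta_1q_{22},\qquad\det q .
\]
The exchange relation at $X_3$ is
\[
q_{22}\,(\zeta_2^2q_{11}-2\zeta_1\zeta_2q_{12}+\zeta_1^2q_{22})=(\zeta_2q_{12}-\zeta_1q_{22})^2+\zeta_2^2\det q .
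\]
For $\det q=1$, this is Heron's formula once more, cf.\ Example~\ref{ex:heron}.
\end{example}

\begin{lem}
\label{lem:blocks}
Each $X_k$ is homogeneous in each $y_t$, and each $\hat y_k$ has degree zero in~$y_t$. If $W_t$ is square, then a nonzero multiple of the determinant or Pfaffian of $y_t$ is a frozen variable of $\Sigma_{\mathbf i}$.
\end{lem}

\begin{proof}
Let $\Lambda$ be the lattice spanned by the simple roots of $J_0$. The element $\sigma_1\cdots\sigma_{t-1}$ takes the simple roots of $J_{t-1}$ to those of $J_0$. So for all $k$ in block $t$, the root $\beta_k$ is congruent modulo $\Lambda$ to $\gamma_t=\sigma_1\cdots\sigma_{t-1}(\alpha_{\kappa_t})$. The root $\gamma_t$ is $\alpha_{\kappa_t}$ plus a combination of simple roots at earlier nodes. Hence the $\gamma_t$ are linearly independent modulo $\Lambda$, and the first assertion follows from Proposition~\ref{prop:word}.

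If $W_t$ is square, then the letter $\kappa_t$ occurs only in block~$t$. The frozen variable at its last position is $\Delta_{\kappa_t}(\Phi_t(y_t))$. This polynomial is $G$-invariant by \eqref{eq:equivariant}, since $\kappa_t$ lies in neither $J_{t-1}$ nor $J_t$. It is also homogeneous and irreducible, so it is a multiple of the determinant or Pfaffian.
\end{proof}

The heart of the proof is the behavior of the $X_k$ under a change of frame. Let $d=d_1$ and $y_1=(\zeta_1,\dots,\zeta_d)^T$. The component of $K_1$ containing $\kappa_1$ corresponds to $\SL_{d+1}$; number its nodes $1,\dots,d$, with $\kappa_1=d$. For $g\in\SL(V_1)$, we have $\iota_0(g)=\diag(g,1)$ and $\iota_1(g)=\diag(1,g)$. The first block is $(d,d-1,\dots,1)$, node $1$ is dropped, and
\[
\Phi_1(y_1)=E_d(\zeta_d)\cdots E_1(\zeta_1)=\begin{pmatrix}y_1&-I_d\\1&0\end{pmatrix}.
\]
Let $X_2^-,\dots,X_\ell^-$ be the variables associated with the word $(i_2,\dots,i_\ell)$. They are algebraically independent polynomials in $\zeta_1,\dots,\zeta_{d-1},y_2,\dots,y_m$.

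\begin{lem}
\label{lem:frame}
Let $\zeta_d\ne0$. Let $c\in\GL(V_1)$ be the upper triangular matrix with columns $e_1,\dots,e_{d-1},y_1$, and set $\zeta'=(\zeta_1/\zeta_d,\dots,\zeta_{d-1}/\zeta_d)^T$. Then $X_1=\zeta_d$, and there are integers $m_k$ such that
\[
X_k(y_1,\dots,y_m)=\zeta_d^{\,m_k}\,X_k^-(\zeta',c^{-1}y_2,\dots,c^{-1}y_m)\qquad(k\ge2).
\]
Here $\GL(V_1)$ acts on tensors in the natural way.
\end{lem}

\begin{proof}
For $k\le d$, we have $X_k=\zeta_{d+1-k}$, and the claim is clear. Let $k$ lie in block $t\ge2$. Direct multiplication shows that
\begin{equation}
\label{eq:factor}
\Phi_1(y_1)=
\begin{pmatrix}I_d&0\\ \zeta_d^{-1}e_d^T&1\end{pmatrix}
\begin{pmatrix}\zeta'&-I_{d-1}&0\\1&0&0\\0&0&1\end{pmatrix}
\begin{pmatrix}\zeta_d&-e_d^T\\0&c^{-1}\end{pmatrix}.
\end{equation}
The first factor is lower unitriangular, so it does not affect any $\Delta_i$. The second factor is the first block of the shortened word, evaluated at~$\zeta'$. Choose $\lambda$ with $\lambda^d=\zeta_d$. The third factor equals $\tau\,\iota_1(g)\,u$, where
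\[
\tau=\diag(\lambda^d,\lambda^{-1}I_d),\qquad g=\lambda c^{-1}\in\SL(V_1),\qquad u=\begin{pmatrix}1&*\\0&I_d\end{pmatrix}.
\]

We determine the effect of these three elements on the vector $\eta(y_2,\dots,y_m)=E_{[d+1,k]}\,\xi_{i_k}$. Let $v$ be the product of the reflections in block $t$ up to position~$k$. The root subgroups of $U_t$ belonging to later positions fix $\bar v\xi_{i_k}$, so
\begin{equation}
\label{eq:eta}
\eta(y_2,\dots,y_m)=\Phi_2(y_2)\cdots\Phi_{t-1}(y_{t-1})\,u_t(y_t)\,\bar v\,\xi_{i_k}.
\end{equation}

First, $u$ fixes $\eta$. Indeed, the roots occurring in $u$ all involve the simple root at the dropped node~$1$. This letter does not occur after the first block, so adding such a root to a weight occurring in $\eta$ never gives a weight of the module.

Second, $v^{-1}$ keeps the positive roots of $J_{t-1}$ positive, and $g$ is upper triangular. So $\bar v\xi_{i_k}$ is an eigenvector of $\iota_{t-1}(g)$. The eigenvalue is a power of $\lambda$, since the diagonal entries of $g$ are. By \eqref{eq:equivariant} and \eqref{eq:eta}, the vector $\iota_1(g)\,\eta(y_2,\dots,y_m)$ is a power of $\lambda$ times $\eta(gy_2,\dots,gy_m)$.

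Third, $\tau$ is the value at $\lambda$ of a cocharacter that centralizes $\iota_1(G)$. As we move it to the right through \eqref{eq:eta}, it arrives at block $s$ as the value of a cocharacter that centralizes $\iota_{s-1}(G)$. Since $W_s$ is irreducible, it multiplies $y_s$ by a power of~$\lambda$. At the end, it multiplies $\bar v\xi_{i_k}$ by a power of~$\lambda$.

Since $gy_s$ is a power of $\lambda$ times $c^{-1}y_s$, equation \eqref{eq:factor} now gives
\[
X_k(y_1,\dots,y_m)=\lambda^{f}\,X_k^-(\zeta',\lambda^{f_2}c^{-1}y_2,\dots,\lambda^{f_m}c^{-1}y_m)
\]
for fixed integers $f,f_2,\dots,f_m$. Replacing $y_s$ by $\lambda^{-f_s}y_s$ and using Lemma~\ref{lem:blocks}, we remove the inner powers of $\lambda$ at the cost of changing~$f$. The resulting identity holds for every $d$th root $\lambda$ of $\zeta_d$, so the new exponent is divisible by~$d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:SL}]
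The ring $R$ is factorial, because $G$ is connected and has no nontrivial characters. The $p_a$ are pairwise non-associate primes of~$R$. Where all $p_a\ne0$, express the component $w'\in W'$ in the frames, by setting $y=(\vv_1,\dots,\vv_r)^{-1}w'$. In the coordinates $(\vv_1,\dots,\vv_r,y)$, the group $G$ acts only on the frames. Hence by Proposition~\ref{prop:word},
\[
R[\mathbf p^{-1}]=\CC[y][\mathbf p^{\pm1}]=\cU(\Sigma_{\mathbf i})[\mathbf p^{\pm1}].
\]

We show that the $p_a$-adic valuation $\nu_a$ is monomial in $(X_1,\dots,X_\ell,\mathbf p)$. The first $r$ blocks use pairwise non-adjacent sets of letters, so they commute, and permuting them only renumbers the~$X_k$. It therefore suffices to treat $a=1$.

Replace the last vector of the frame $\vv_1$ by the vector in $W_1=V_1$. The new frame is $\vv_1c$, with determinant $p_1'=p_1\zeta_d$. In this frame, the discarded vector has coordinates $(-\zeta',\zeta_d^{-1})$, and the other tensors have coordinates $c^{-1}y_2,\dots,c^{-1}y_m$. As before, inverting $p_1',p_2,\dots,p_r$ turns $R$ into the polynomial ring in these coordinates over $\CC[p_1'^{\pm1},p_2^{\pm1},\dots,p_r^{\pm1}]$. Since $p_1=p_1'\,\zeta_d^{-1}$, the valuation $\nu_1$ is the order of vanishing in the coordinate $\zeta_d^{-1}$. The functions $X_k^-(\zeta',c^{-1}y_2,\dots,c^{-1}y_m)$ are algebraically independent and do not involve this coordinate. So $\nu_1$ is monomial in
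\[
\zeta_d^{-1},\quad X_2^-,\dots,X_\ell^-,\quad p_1',p_2,\dots,p_r .
\]
By Lemma~\ref{lem:frame}, these are related to $(X_1,\dots,X_\ell,\mathbf p)$ by an invertible monomial change of variables. This proves the claim.

Lemma~\ref{lem:lift} now gives $R=\cU(\tilde\Sigma)$. Property (a) follows from that lemma and Proposition~\ref{prop:word}. Properties (b) and (c) follow from Lemma~\ref{lem:blocks}: the determinant or Pfaffian of $y_t$ is that of the original tensor times a Laurent monomial in $\mathbf p$, and the rescaling in Lemma~\ref{lem:lift} removes this monomial.
\end{proof}

\section{Invariants of classical groups}
\label{sec:classical}

Orthogonal groups, symplectic groups and endomorphisms are all obtained from Theorem~\ref{thm:SL} by setting frozen variables equal to~$1$.

\begin{thm}
\label{thm:main}
Let $V_1,\dots,V_r$ be complex vector spaces of dimensions $d_a\ge2$. Let $G=G_1\times\dots\times G_r$, where each $G_a$ is $\SL(V_a)$, $\SO(V_a)$ or $\Sp(V_a)$. Let $W$ be a finite direct sum of modules of the forms
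\[
V',\qquad V'\otimes V'',\qquad S^2V',\qquad\Lambda^2V',\qquad\text{where }V',V''\in\{V_1,V_1^*,\dots,V_r,V_r^*\}.
\]
Suppose that for each $a$, at least $d_a+1$ summands are equal to $V_a$, and at least $2d_a+2$ are if $G_a=\SL(V_a)$ and $V_a\otimes V_a^*$ is a summand.

Then $\CC[W]^G$ is an upper cluster algebra. It coincides with the corresponding cluster algebra once the frozen variables are inverted.
\end{thm}

\begin{proof}
We embed each $G_a$ in a product $\hat G_a$ of special linear groups, and extend the action on~$W$.

If $G_a$ is $\SO(V_a)$ or $\Sp(V_a)$, identify $V_a^*$ with $V_a$ in all summands of $W$, and let $\hat G_a=\SL(V_a)$. Introduce an auxiliary summand $Z_a$, equal to $S^2V_a^*$ or $\Lambda^2V_a^*$ respectively.

If $G_a=\SL(V_a)$ and $V_a\otimes V_a^*$ is a summand, take a second copy $\bar V_a$ of $V_a$, and embed $G_a$ diagonally in $\hat G_a=\SL(V_a)\times\SL(\bar V_a)$. Regard each summand $V_a\otimes V_a^*$ as $\bar V_a\otimes V_a^*$, and regard $d_a+1$ of the summands $V_a$ as~$\bar V_a$. Introduce the auxiliary summand $Z_a=\bar V_a\otimes V_a^*$.

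In the remaining case, let $\hat G_a=G_a$, with no auxiliary summand. Finally, split each $V'\otimes V'$ as $S^2V'\oplus\Lambda^2V'$.

The group $\hat G=\prod\hat G_a$ and the module $\hat W=W\oplus\bigoplus Z_a$ satisfy the hypotheses of Theorem~\ref{thm:SL}, and each $Z_a$ is square. Let $\delta_a$ be the frozen variable that is a multiple of the determinant or Pfaffian on~$Z_a$. The smooth hypersurface $\{\delta_a=1\}\subset Z_a$ is a single $\hat G_a$-orbit, isomorphic to $\hat G_a/G_a$. Since $\hat G$ is reductive, taking invariants is exact, and we obtain
\[
\CC[\hat W]^{\hat G}\big/(\delta_a-1)_a=\CC[\hat G/G\times W]^{\hat G}=\CC[W]^G .
\]
Apply Lemma~\ref{lem:specialize} to each $\delta_a$ in turn, using the grading by degree in~$Z_a$. This is legitimate by Theorem~\ref{thm:SL}(b), since $\delta_a$ has degree zero in the other gradings. It follows that $\CC[W]^G$ is an upper cluster algebra. The last assertion is inherited from Theorem~\ref{thm:SL}(a).
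\end{proof}

\begin{cor}
Let $\dim V=d\ge2$, and let $b,c\ge0$. The following rings are upper cluster algebras:
\begin{itemize}
\item $\CC[V^n\oplus\End(V)^c]^{\SO(V)}$ and, for $d$ even, $\CC[V^n\oplus\End(V)^c]^{\Sp(V)}$, if $n\ge d+1$;
\item $\CC[V^n\oplus(V^*)^b\oplus\End(V)^c]^{\SL(V)}$, if $n\ge2d+2$, or if $c=0$ and $n\ge d+1$.
\end{itemize}
\end{cor}

\begin{rem}
An upper cluster algebra has a rational field of fractions. For two matrices under simultaneous conjugation, rationality of the field of invariants is a long-standing problem in general dimension. So the hypothesis on vectors in Theorem~\ref{thm:main} cannot be dropped without solving that problem. On the other hand, one can always adjoin vectors to $W$ and then pass to the invariants that do not involve them. Thus for every $G$ and $W$ of the form above, with no hypothesis on vectors, $\CC[W]^G$ is the degree zero part of a graded ring which is an upper cluster algebra.
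\end{rem}

\end{document}
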